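\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,dsfont}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\bm{u}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vV}{\bm{V}}
\newcommand{\vW}{\bm{W}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vG}{\bm{G}}
\newcommand{\vA}{\bm{A}}
\newcommand{\vX}{\bm{X}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vy}{\bm{y}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
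\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\one}{\mathds{1}}
\newcommand{\intR}[1]{\int_{R^3} #1 \dx}

\title{On the motion of a small rigid body in a viscous compressible fluid with arbitrary adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rigid body of diameter $\ep$ and mass $m$ in a three-dimensional viscous gas with pressure $a\vr^\gamma$. For every $\gamma\geq1$, the weak solutions of the fluid--body problem satisfy a stability estimate with respect to smooth flows in which the body contributes only $m+\ep^3$. If $\ep,m\to0$, their limits are therefore dissipative solutions of the Navier--Stokes system, and they converge strongly to the smooth solution for as long as it exists. No relation between $m$, $\ep$ and $\gamma$ is needed, and the initial data may converge at any rate. For $\gamma>2$ and suitably prepared data, convergence to the smooth solution holds for any mass, including fixed obstacles. The main tool is a restriction operator which depends on the solution and collapses the dense part of the gas together with the body.
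\end{abstract}

\section{Introduction}

A rigid body that shrinks to a point is expected to leave no trace in the surrounding viscous fluid. For incompressible fluids, see Lacave and Takahashi \cite{LT}, He and Iftimie \cite{HI}, and Bravin et al.\ \cite{BFRZ}. For a gas with pressure $a\vr^\gamma$, the first result is due to Bravin and Ne\v casov\'a \cite{BN}, who require $\gamma\geq6$. Tiny fixed holes were treated by Oschmann and Pokorn\'y \cite{OP} for $\gamma>3$.

Our starting point is the theorem of Feireisl, Roy and Zarnescu \cite{FRZ}. They use test functions that are constant near the body, and prove that a ball of radius $\ep$ and density $\vr_B$ is negligible if
\begin{equation}\label{i1}
\gamma>\frac32,\qquad \ep^{-\underline\beta}\lesssim\vr_B\lesssim\ep^{-\overline\beta},\qquad 2\,\frac{3-\gamma}{\gamma}<\underline\beta\leq\overline\beta<2 .
\end{equation}
This excludes air ($\gamma=\frac75$), the isothermal gas, and all balls of mass $m\gtrsim\ep$.

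For the gas alone, the threshold $\frac32$ has recently been crossed; see Hong, Peng and Zhu \cite{HPZ} for $\gamma>\frac43$, Liu and Zhang \cite{LZ}, and \cite{NU} for $\gamma>\frac98$. The body, however, creates an obstruction of its own at the same exponent. A test function that follows the centre $\vh(t)$ of the body produces the error
\begin{equation}\label{i2}
|\vh'|\int_{|x-\vh|<3\ep}\vr|\vu|\dx .
\end{equation}
The dissipation allows $|\vh'|\approx\ep^{-1/2}$, so the energy controls \eqref{i2} if the mass of gas near the body is $O(\ep)$. The available bound on that mass is $\ep^{3-3/\gamma}$, which is too weak when $\gamma<\frac32$.

We remove this obstruction by making the test function constant on \emph{every} cluster of dense gas, whether or not the body is near it. The value on a cluster changes according to the mean velocity of the cluster, which the energy does control. The clusters are defined by taking the convex envelope of a second primitive of a one-dimensional marginal of the mass. This device comes from the theory of sticky particles; see Brenier and Grenier \cite{BG} and Natile and Savar\'e \cite{NS}. We combine it with the relative energy method of Feireisl, Jin and Novotn\'y \cite{FJN}. That method was applied to a body of fixed size in a gas in \cite{KNP}, and to small balls in an incompressible fluid in \cite{BFRZ}.

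As a result, \eqref{i1} is replaced by
\[
\gamma\geq1,\qquad m\to0\quad\mbox{(that is, }\vr_B=o(\ep^{-3})),
\]
for bodies of general shape, under the same type of hypothesis on the initial data as in \cite{FRZ}. The rate we obtain is optimal for bounded $\vr_B$. For $\gamma>2$, the condition on $m$ can be dropped when the limit is smooth and the data are suitably prepared.

The conclusion differs from that of \cite{FRZ}. Under \eqref{i1}, the limit is a weak solution for all times. In our range, the limit is a dissipative solution for all times and is the classical solution during the lifespan of the latter. For smooth data with a positive far field density, this lifespan is positive, and it is infinite near equilibrium. We do not prove that the limit is a weak solution after a possible blow-up. We also leave open the case $\gamma\leq2$, $m\gtrsim1$.

Section \ref{P} contains the definitions and the main results. The relative energy inequality is derived in Section \ref{U}, and the restriction operator is built in Section \ref{T}. Sections \ref{S}, \ref{C} and \ref{H} contain the proofs of the three theorems.

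\section{Problem formulation, weak solutions, main results}\label{P}

The density $\vr$ and the velocity $\vu$ of the gas obey the following equations.

\begin{mdframed}
{\bf Navier--Stokes system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{P1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\bS(\Grad\vu),\label{P2}
\end{align}
where $\bS(\Grad\vu)=\mu\left(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\right)+\eta\,\Div\vu\,\mathbb I$, $\mu>0$, $\eta\geq0$.
\end{mdframed}

\noindent We take
\[
p(\vr)=a\vr^\gamma+\delta\vr^\Gamma,\qquad a>0,\quad\gamma\geq1,\quad\Gamma>\max\{\gamma,\tfrac32\},\quad0\leq\delta\leq1 .
\]
The case of interest is $\delta=0$. We allow $\delta>0$, with no relation to $\ep$, because the existence theory of \cite{F} (stated there for bounded domains) needs a pressure growing faster than $\vr^{3/2}$. Set
\[
P(\vr)=\frac{a\vr^\gamma}{\gamma-1}+\frac{\delta\vr^\Gamma}{\Gamma-1},\qquad E(\vr|r)=P(\vr)-P'(r)(\vr-r)-P(r),
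\]
where the first term of $P$ is $a\vr\log\vr$ if $\gamma=1$.

The physical space is $R^3$, with $\vu\to0$ and $\vr\to\vr_\infty$ at infinity. We assume throughout that
\begin{equation}\label{P3}
\vr_\infty>0,\qquad\mbox{or}\qquad\vr_\infty=0\ \mbox{ and }\ 1<\gamma\leq2 .
\end{equation}
The second alternative is the finite mass setting of \cite{FRZ}.

The body occupies a compact set $S(t)$, the image of $S(0)$ under a rigid motion that is Lipschitz in time. For a fixed $\kappa>0$, we suppose
\begin{equation}\label{P4}
{\rm diam}\,S(0)\leq\ep\leq1,\qquad|S(0)|\geq\kappa\ep^3 .
\end{equation}
Nothing else is assumed about the shape. The body has constant density $\vr_B>0$, mass $m=\vr_B|S(0)|$, and centre of mass $\vh(t)$. We write
\[
\vr=\vr_f+\vr_S,\qquad\vr_S=\vr_B\one_{S(t)},\qquad\vr_f\geq0,\quad\vr_f=0\mbox{ on }S(t).
\]
We abbreviate the norm of $L^q(R^3)$ by $\|\cdot\|_q$, and $D^{1,2}$ is the space of $L^6$ functions with gradient in $L^2$.

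\subsection{Weak solutions}

We use the notion of weak solution of \cite{F,FRZ}.

\begin{mdframed}
\begin{Definition}[\bf Weak solution]
The pair $(\vr,\vu)$ is a weak solution of the fluid--body problem with data $\vr_0=\vr_{f,0}+\vr_B\one_{S(0)}$ and $\vq_0$ of finite energy if the following holds.
\begin{itemize}
\item {\bf Compatibility.} $\vu\in L^2(0,T;D^{1,2})$, and $\vu$ equals the velocity of the rigid motion on $S(t)$.

\item {\bf Equation of continuity.} For $\Theta(\vr)=\vr$, and for all $\Theta\in C^1[0,\infty)$ with $\Theta'\in C_c[0,\infty)$,
\begin{equation}\label{P5}
\partial_t\Theta(\vr_f)+\Div(\Theta(\vr_f)\vu)+\big(\vr_f\Theta'(\vr_f)-\Theta(\vr_f)\big)\Div\vu=0
\end{equation}
in the sense of distributions on $[0,T)\times R^3$, with initial value $\Theta(\vr_{f,0})$.

\item {\bf Momentum equation.} The identity
\begin{multline}\label{P6}
\int_0^T\!\intR{\big[\vr\vu\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\Grad\bfphi+p(\vr_f)\Div\bfphi\big]}\dt\\
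=\int_0^T\!\intR{\bS(\Grad\vu):\Grad\bfphi}\dt-\intR{\vq_0\cdot\bfphi(0,\cdot)}
\end{multline}
holds for all $\bfphi\in C^1_c([0,T)\times R^3;R^3)$ whose symmetric gradient vanishes near the body.

\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{P7}
\intR{\Big[\frac12\vr|\vu|^2+E(\vr_f|\vr_\infty)\Big](\tau,\cdot)}+\int_0^\tau\!\intR{\bS(\Grad\vu):\Grad\vu}\dt\\
\leq\intR{\Big[\frac{|\vq_0|^2}{2\vr_0}+E(\vr_{f,0}|\vr_\infty)\Big]}.
\end{multline}
\end{itemize}
\end{Definition}
\end{mdframed}

By compatibility, $\one_{S(t)}$ solves the equation of continuity with velocity $\vu$. Hence so do $\vr_S$ and $\vr$.

\subsection{Main results}

We call $(r,\vU)$ a \emph{test pair} if $r>0$ on $[0,T]\times R^3$,
\[
\vU\in C^1([0,T];W^{4,2}),\qquad r^{\gamma-1}-\vr_\infty^{\gamma-1}\in C^1([0,T];W^{3,2})
\]
(with $\log(r/\vr_\infty)$ in place of the last function if $\gamma=1$), and
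\begin{equation}\label{P8}
\partial_tr+\Div(r\vU)=0,\qquad r(\partial_t\vU+\vU\cdot\Grad\vU)+\Grad p(r)-\Div\bS(\Grad\vU)=\Div\bF
\end{equation}
for some \emph{residual} $\bF\in L^2((0,T)\times R^3;R^{3\times3})$.

A \emph{smooth solution} is a test pair that solves \eqref{P1}, \eqref{P2} with $\delta=0$. Its residual for $\delta>0$ is $\delta(r^\Gamma-\vr_\infty^\Gamma)\mathbb I$, which is $O(\delta)$. When $\vr_\infty>0$, smooth solutions exist locally in time for $W^{6,2}$ data with positive density, and globally near equilibrium; see \cite{MN}.

The distance between a weak solution and a test pair is the \emph{relative energy}
\[
\cE(t)=\intR{\Big[\frac12\vr|\vu-\vU|^2+E(\vr_f|r)\Big](t,\cdot)},
\]
where $\cE(0)$ is computed from the data.

\begin{mdframed}
\begin{Theorem}[\bf Stability]\label{T1}
Let $\gamma\geq1$ and $m\leq1$, and assume \eqref{P3}, \eqref{P4}. Let $(\vr,\vu)$ be a weak solution and $(r,\vU)$ a test pair, with $\cE(0)\leq E_0$. Then
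\begin{equation}\label{P9}
\operatorname*{ess\,sup}_{(0,T)}\cE+\int_0^T\|\Grad(\vu-\vU)\|_2^2\dt\leq C\Big(\cE(0)+\int_0^T\|\bF\|_2^2\dt+m+\ep^3\Big).
\end{equation}
The constant $C$ depends on $(r,\vU)$, $T$, $E_0$, $\kappa$ and the fixed physical constants. It does not depend on $\ep$, $m$, $\delta$ or the shape of the body.
\end{Theorem}
\end{mdframed}

\begin{mdframed}
\begin{Theorem}[\bf Convergence]\label{T2}
Let $\gamma\geq1$ and assume \eqref{P3}, \eqref{P4}. Let $(\vr_\ep,\vu_\ep)$ be weak solutions with $m_\ep\to0$ and $\delta_\ep\to0$ as $\ep\to0$. Suppose that $\vr_{f,0,\ep}\to\vr_0$ and $\vq_{0,\ep}\to\vq_0$ in the sense of distributions, and that the initial energies converge to the finite energy of $(\vr_0,\vq_0)$ with $\delta=0$.
\begin{enumerate}
\item[(i)] Along a subsequence,
\[
(\vr_{f,\ep},\vr_{f,\ep}\vu_\ep)\to(\vr,\vr\vu)\mbox{ weakly in }L^1_{\rm loc},\qquad\vu_\ep\to\vu\mbox{ weakly in }L^2(0,T;D^{1,2}).
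\]
The limit is a dissipative solution: it satisfies \eqref{P1}, the energy inequality, and, for every test pair, \eqref{P9} with $\ep=m=\delta=0$.

\item[(ii)] If there is a smooth solution $(r,\vU)$ on $[0,T]$ with data $(\vr_0,\vq_0)$, then for the whole family
\[
\operatorname*{ess\,sup}_{(0,T)}\cE_\ep\to0,\qquad\vu_\ep\to\vU\mbox{ strongly in }L^2(0,T;D^{1,2}).
\]
\end{enumerate}
\end{Theorem}
\end{mdframed}

The term ``dissipative'' is meant in the spirit of Lions \cite[Section 4.4]{L}.

A heavy body does not follow the gas, so we compare its velocity with a constant vector $\vV_0$ instead. Put
\[
\mathcal F(t)=\intR{\Big[\frac12\vr_f|\vu-\vU|^2+E(\vr_f|r)+\frac12\vr_S|\vu-\vV_0|^2\Big](t,\cdot)}.
\]

\begin{mdframed}
\begin{Theorem}[\bf Arbitrary mass]\label{T3}
Let $\gamma>2$, $\vr_\infty>0$ and $\vV_0\in R^3$. Assume \eqref{P4}, and let $(r,\vU)$ be a test pair. There are $\theta,C>0$, independent of $\ep$, $\delta$ and $m\in(0,\infty)$, such that every weak solution with
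\[
D:=\mathcal F(0)+\int_0^T\|\bF\|_2^2\dt+\ep\leq\theta\,\ep^{3-\gamma}
\]
satisfies
\begin{equation}\label{P10}
\operatorname*{ess\,sup}_{(0,T)}\mathcal F+\int_0^T\|\Grad(\vu-\vU)\|_2^2\dt\leq CD .
\end{equation}
The same holds with $\vV_0=0$ for a fixed obstacle, that is, when $\vu=0$ on $S$ and the test functions in \eqref{P6} vanish near $S$.
\end{Theorem}
\end{mdframed}

\begin{Remark}
Let $\delta=0$ and let $(r,\vU)$ be a smooth solution. Take as data $(r,\vU)(0,\cdot)$ in the fluid and the velocity $\vV_0$ on the body. Then the right-hand side of \eqref{P9} is $O(m+\ep^3)$. Moreover $D=O(\ep)$, so Theorem \ref{T3} applies for all small $\ep$.

The powers of $\ep$ cannot be improved. Since $\Grad\vu$ is skew-symmetric on $S(t)$, we have $\|\Grad(\vu-\vU)\|_2^2\gtrsim\ep^3$ whenever the strain of $\vU$ at the body is of order one. For a fixed obstacle placed where $\vU\neq0$, Sobolev's inequality gives $\|\Grad(\vu-\vU)\|_2^2\gtrsim\ep$.
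\end{Remark}

In what follows, $\lesssim$ denotes an inequality up to a constant with the dependence allowed in the theorem being proved.

\section{Relative energy}\label{U}

\subsection{Elementary bounds}

Fix a test pair and set
\[
\lambda=2\sup r+1,\qquad\vG=\partial_t\vU+\vU\cdot\Grad\vU,\qquad\cE_p=\intR{E(\vr_f|r)} .
\]
The function $\vG$ and the first derivatives of $P'(r)$ are bounded in $L^2\cap L^\infty(R^3)$, uniformly in $t$ and $\delta$. We also have
\begin{equation}\label{U1}
\begin{aligned}
|\vr-r|^2+|p(\vr)-p(r)|^2&\lesssim E(\vr|r)&&\mbox{for }0\leq\vr\leq\lambda,\\
1+\vr+p(\vr)&\lesssim E(\vr|r)&&\mbox{for }\vr>\lambda,\\
|p(\vr)-p(r)-p'(r)(\vr-r)|&\lesssim E(\vr|r)&&\mbox{for }\vr\geq0 .
\end{aligned}
\end{equation}
The first line is where \eqref{P3} is used: either $\inf r>0$, or $P''$ is bounded below on $(0,\lambda]$. The second follows from $E(\vr|r)\geq E(\vr|\vr/2)$. The third is an identity, up to a constant factor, for each power in $p$.

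\subsection{The inequality}

We call a continuous field $\vV$ \emph{admissible} if
\[
\vV,\ \Grad\vV\in L^\infty(0,T;L^2\cap L^\infty),\qquad\partial_t\vV\in L^2(0,T;L^2\cap L^\infty),
\]
and $\vV(t,\cdot)$ is constant on the $\ep$-neighbourhood of $S(t)$ for every $t$. For such a field we write
\[
\vW=\vV-\vU,\qquad\vw=\vu-\vV,\qquad\vA=\partial_t\vV+\vu\cdot\Grad\vV-\vG,\qquad\cE_V=\intR{\frac12\vr|\vw|^2}+\cE_p .
\]

\begin{Proposition}\label{UP}
If $\vV$ is admissible and $|\vW|+|\Div\vW|\lesssim1$, then for a.a.\ $\tau$
\begin{equation}\label{U2}
\cE_V(\tau)+\frac\mu2\int_0^\tau\|\Grad\vw\|_2^2\dt\leq\cE_V(0)+\int_0^\tau\cI\dt+C\int_0^\tau\big(\cE_V+\|\vW\|_{W^{1,2}}^2+\|\bF\|_2^2\big)\dt,
\end{equation}
where $C$ does not depend on $m$, and
\[
\cI=-\intR{\vr\,\vw\cdot\vA}-\intR{\vr_S\,\vw\cdot\vG}.
\]
\end{Proposition}

\begin{proof}
We test \eqref{P6} with $\vV$, the equation of continuity for $\vr$ with $\frac12|\vV|^2$, and the one for $\vr_f$ with $P'(r)-P'(\vr_\infty)$. These choices are justified by mollification and a cut-off at infinity. Indeed, mollification on a small scale keeps $\vV$ constant near the body, and by \eqref{P7} the functions $\vr-\vr_\infty$, $\vr\vu$ and $p(\vr_f)-p(\vr_\infty)$ belong to $L^\infty(0,T;L^1+L^2)$. Combining the three identities with \eqref{P7}, we get
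\begin{align*}
\big[\cE_V\big]_0^\tau+\int_0^\tau\!\intR{\bS(\Grad\vu):\Grad\vw}\dt\leq{}&-\int_0^\tau\!\intR{\vr\vw\cdot(\vA+\vG)}\dt+\int_0^\tau\mathcal P\dt,
\end{align*}
where
\[
\mathcal P=\intR{\Big[(r-\vr_f)\partial_tP'(r)-\vr_f\vu\cdot\Grad P'(r)-\big(p(\vr_f)-p(\vr_\infty)\big)\Div\vV\Big]}.
\]
By \eqref{P8}, $\partial_tP'(r)+\vU\cdot\Grad P'(r)=-p'(r)\Div\vU$. Since $r\Grad P'(r)=\Grad p(r)$, integration by parts gives
\begin{align*}
\mathcal P={}&-\intR{\big(p(\vr_f)-p(r)-p'(r)(\vr_f-r)\big)\Div\vU}-\intR{\big(p(\vr_f)-p(r)\big)\Div\vW}\\
&+\intR{(r-\vr_f)\vW\cdot\Grad P'(r)}-\intR{\vr_f\vw\cdot\Grad P'(r)} .
\end{align*}
By \eqref{U1}, the first three integrals are $\lesssim\cE_V+\|\vW\|^2_{W^{1,2}}$.

Set $\bm g=\vG+\Grad P'(r)$. The second equation in \eqref{P8} yields
\[
-\intR{\bS(\Grad\vU):\Grad\vw}=\intR{r\bm g\cdot\vw}+\intR{\bF:\Grad\vw}.
\]
We write $\vu=\vw+\vU+\vW$ in the viscous term and use $\intR{\bS(\Grad\vw):\Grad\vw}\geq\mu\|\Grad\vw\|_2^2$. The terms not yet estimated on the right-hand side then add up to
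\[
\cI+\intR{(r-\vr_f)\bm g\cdot\vw}+\intR{\big(\bF-\bS(\Grad\vW)\big):\Grad\vw}.
\]
Splitting according to whether $\vr_f\leq\lambda$, we obtain
\[
\intR{|r-\vr_f||\bm g||\vw|}\lesssim\cE_p^{1/2}\|\bm g\|_3\|\vw\|_6+\|\bm g\|_\infty\int_{\{\vr_f>\lambda\}}\vr_f(1+|\vw|^2)\dx\lesssim\cE_V^{1/2}\|\Grad\vw\|_2+\cE_V .
\]
Young's inequality completes the proof.
\end{proof}

For later use, we note that the Cauchy--Schwarz inequality gives
\begin{equation}\label{U3}
\cI\lesssim\cE_V^{1/2}\Big(\intR{\vr|\vA|^2}+m\Big)^{1/2},
\end{equation}
and that \eqref{P4} and Sobolev's inequality give
\begin{equation}\label{U4}
\frac{\ep}{|S(t)|}\int_{S(t)}|\vw|^2\dx\leq\ep|S(t)|^{-1/3}\|\vw\|_6^2\lesssim\|\Grad\vw\|_2^2 .
\end{equation}

\section{Restriction operator}\label{T}

\subsection{Collapsing a mass distribution on the line}

\begin{Lemma}\label{TL}
Let $\sigma,e\geq0$, $j$ and $s$ be functions on $(0,T)\times R$ such that
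\[
\partial_t\sigma+\partial_zj=s,\qquad j^2\leq\sigma e,\qquad\sigma\in L^\infty_tL^1_z,\quad e\in L^1_tL^1_z,\quad s\in L^2_tL^1_z .
\]
For every $\ep>0$ there is a continuous function $X(t,z)$, smooth in $z$, with $\partial_tX\in L^2_tL^\infty_z$ and the following properties for a.a.\ $t$.
\begin{enumerate}
\item[(a)] $0\leq\partial_zX\leq1$, $\ |X-z|\leq\|\sigma\|_{L^1}$, and $\int_R(1-\partial_zX)\dz\leq\|\sigma\|_{L^1}$.
\item[(b)] If $I$ is an interval of length $d\geq\ep$ and $\int_I\sigma\dz\geq21d$, then $X(t,\cdot)$ is constant on the $\ep$-neighbourhood of $I$.
\item[(c)] $\partial_tX=J+K$, where
\[
\int_R(1+\sigma)J^2\dz\leq2\|e\|_{L^1},\qquad\|K\|_{L^\infty}\leq\|s\|_{L^1}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
{\it Construction.} Let $\zeta\geq0$ be a smooth even kernel with unit integral, supported in $[-\ep,\ep]$. A superscript $\zeta$ denotes convolution with $\zeta$ in $z$. Note that $(j^\zeta)^2\leq\sigma^\zeta e^\zeta$. Define
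\[
Y(t,z)=z-\int_{-\infty}^z\sigma^\zeta(t,y)\,{\rm d}y,\qquad\Phi(t,z)=\int_0^zY(t,y)\,{\rm d}y .
\]
Let $\Psi(t,\cdot)$ be the convex envelope of $\Phi(t,\cdot)$, and set
\[
X_0=\partial_z\Psi,\qquad X=X_0^\zeta .
\]

Since $\Phi$ is smooth and superlinear in $z$, the envelope $\Psi$ is $C^1$ in $z$. The complement of the contact set $\{\Phi=\Psi\}$ is a union of bounded open intervals, which we call \emph{blocks}. At a contact point, $X_0=Y$ and $\partial_z^2\Phi\geq0$. On a block, $X_0$ is constant and equals the value of $Y$ at both endpoints. Therefore
\begin{equation}\label{T4}
\sigma^\zeta\leq1\ \mbox{ on the contact set},\qquad\int_B\sigma^\zeta\dz=|B|\ \mbox{ for every block }B .
\end{equation}

{\it Proof of (a).} We have $\partial_zY\leq1$ and $0\leq z-Y\leq\|\sigma\|_{L^1}$. By the description above, $X_0$ is nondecreasing and $1$-Lipschitz, and $0\leq z-X_0\leq\|\sigma\|_{L^1}$. These properties survive convolution with the even kernel $\zeta$, and they imply (a).

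{\it Proof of (b).} Suppose that a contact point $z_0$ lies within distance $2\ep$ of $I$. Since $\Psi$ is convex and lies below $\Phi$, for every $\ell>0$
\[
0\leq\Phi(z_0+\ell)+\Phi(z_0-\ell)-2\Phi(z_0)=\ell^2-\int_R(\ell-|y-z_0|)_+\,\sigma^\zeta(y)\,{\rm d}y .
\]
The interval $|y-z_0|\leq5d$ carries $\sigma^\zeta$-mass at least $21d$. For $\ell=10d$, the right-hand side is thus at most $100d^2-105d^2<0$, a contradiction. Hence the $2\ep$-neighbourhood of $I$ lies in a single block, and (b) follows.

{\it Proof of (c).} The equation for $\sigma$ gives
\begin{equation}\label{T5}
\partial_tY=j^\zeta-\int_{-\infty}^zs^\zeta\,{\rm d}y\ \in L^2(0,T;C_b(R)).
\end{equation}
Thus $t\mapsto\Phi(t,\cdot)$ is absolutely continuous with values in $C[-R,R]$ for every $R$. In particular, for a.a.\ $t$ it is differentiable in time at all $z$ simultaneously.

By \eqref{T4}, the lengths of the blocks are uniformly bounded. So $\Psi(t,z)$ is the minimum of
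\[
\vartheta\Phi(t,z_1)+(1-\vartheta)\Phi(t,z_2),\qquad z=\vartheta z_1+(1-\vartheta)z_2,\quad0\leq\vartheta\leq1,
\]
over points $z_1,z_2$ at bounded distance from $z$. It follows that $\Psi$ is absolutely continuous in $t$, locally uniformly in $z$.

Take a point $(t,z)$ at which both time derivatives exist. Let $z_1,z_2$ be the endpoints of the block containing $z$ at time $t$, or $z_1=z_2=z$ if $z$ is a contact point. The function
\[
t'\mapsto\vartheta\Phi(t',z_1)+(1-\vartheta)\Phi(t',z_2)-\Psi(t',z)
\]
is nonnegative and vanishes at $t'=t$, so its derivative vanishes there. Hence, for a.a.\ $t$, the function $\partial_t\Psi(t,\cdot)$ equals $\partial_t\Phi(t,\cdot)$ on the contact set and interpolates it linearly across each block. Differentiating in $z$, we find
\begin{equation}\label{T6}
\partial_tX_0=\Pi[\partial_tY].
\end{equation}
Here $\Pi$ replaces a function by its average on each block and leaves it unchanged on the contact set. In particular, $\partial_tX\in L^2_tL^\infty_z$.

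Put $J_0=\Pi[j^\zeta]$, $J=J_0^\zeta$ and $K=\partial_tX-J$. The bound on $K$ follows from \eqref{T5} and \eqref{T6}. On the contact set, \eqref{T4} gives $(1+\sigma^\zeta)J_0^2\leq2e^\zeta$. On a block $B$, \eqref{T4} and the Cauchy--Schwarz inequality give
\[
\int_B(1+\sigma^\zeta)J_0^2\dz=\frac2{|B|}\Big(\int_Bj^\zeta\dz\Big)^2\leq2\int_Be^\zeta\dz .
\]
Finally, by Jensen's inequality and the evenness of $\zeta$,
\[
\int_R(1+\sigma)J^2\dz\leq\int_R(1+\sigma)(J_0^2)^\zeta\dz=\int_R(1+\sigma^\zeta)J_0^2\dz\leq2\|e\|_{L^1}.\qedhere
\]
\end{proof}

\subsection{The mass to be collapsed}

For the rest of this section we work under the hypotheses of Theorem \ref{T1}. Choose $\Theta\in C^1[0,\infty)$ with $\Theta(\vr)=\vr$ on $[0,\lambda]$, $0\leq\Theta'\leq1$, and $\Theta'=0$ on $[2\lambda,\infty)$. Define
\begin{equation}\label{T7}
b=\vr_f-\Theta(\vr_f)+\vr_S+\frac{21\ep}{|S(t)|}\one_{S(t)} .
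\end{equation}
Thus $b$ consists of the dense part of the gas, the body, and a fictitious mass $21\ep$ carried by the body. We have $\vr\leq b+2\lambda$, and by \eqref{P5}
\begin{equation}\label{T8}
\partial_tb+\Div(b\vu)=s,\qquad|s|\leq2\lambda\,\one_{\{\vr_f>\lambda\}}|\Div\vu| .
\end{equation}
By \eqref{U1},
\begin{equation}\label{T9}
M(t):=\intR{b}+|\{\vr_f>\lambda\}|\lesssim\cE_p+m+\ep .
\end{equation}
Also $M\lesssim1$, by \eqref{P7} and $\cE(0)\leq E_0$.

For $i=1,2,3$, let $\sigma_i,j_i,e_i,s_i$ be the integrals of $b$, $bu_i$, $b|\vu|^2$, $s$ over the planes $x_i=z$. They satisfy the hypotheses of Lemma \ref{TL}. Let $X_i$ be the corresponding functions, and define
\begin{equation}\label{T10}
\vX(t,x)=\big(X_1(t,x_1),X_2(t,x_2),X_3(t,x_3)\big),\qquad\vV(t,x)=\vU(t,\vX(t,x)).
\end{equation}

\subsection{Error estimates}

\begin{Proposition}\label{TP}
The field \eqref{T10} is admissible, $|\vW|+|\Grad\vW|\lesssim1$, and for a.a.\ $t$
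\begin{align}
\|\vW\|^2_{W^{1,2}}+\intR{\vr|\vW|^2}&\lesssim M,\label{T11}\\
\intR{\vr|\vA|^2}&\lesssim\cE_V+M+\|\Grad\vw\|_2^2 .\label{T12}
\end{align}
The bound on $\intR{\vr|\vW|^2}$ also holds at $t=0$.
\end{Proposition}

\begin{proof}
The projection of $S(t)$ on each axis lies in an interval of length $\ep$, and this interval carries $\sigma_i$-mass at least $21\ep$. By Lemma \ref{TL}(b) and continuity in time, $\vX$ and $\vV$ are constant on the $\ep$-neighbourhood of $S(t)$ for every $t$.

By Lemma \ref{TL}(a), $|\vX-x|\leq\sqrt3M\leq L$ for a constant $L$. Let
\[
\omega(t,x)=\sup_{|y-x|\leq L}\big(|\vU|+|\partial_t\vU|+|\Grad\vU|+|\Grad^2\vU|+|\Grad\vG|\big)(t,y).
\]
The five functions on the right are bounded in $W^{2,2}$. By the local Sobolev embedding, $\omega^2$ is dominated by the convolution of an $L^1$ function with the indicator of a fixed ball. Hence $\omega^2$ is bounded, integrable over $R^3$, and integrable over each plane, all uniformly. Together with Lemma \ref{TL}, this shows that $\vV$ is admissible and that $\vW$, $\Grad\vW$ are bounded. Since $\vr\leq b+2\lambda$, it also gives, for $f\geq0$,
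\begin{equation}\label{T13}
\intR{(1+\vr)\omega^2}\lesssim1,\qquad\intR{(1+\vr)\omega^2f(x_i)}\lesssim\int_R(1+\sigma_i)f\dz .
\end{equation}

Write $X_i'=\partial_zX_i$. By Lemma \ref{TL}(a),
\begin{equation}\label{T14}
\int_R(1+\sigma_i)(1-X_i')^2\dz\leq2M .
\end{equation}
Moreover, $|\vW|\lesssim M\omega$ and $|\partial_{x_i}\vW|\lesssim M\omega+(1-X_i')\omega$. So \eqref{T11} follows from \eqref{T13} and \eqref{T14}.

To prove \eqref{T12}, we use the chain rule and $\vV=\vU(t,\vX)$:
\[
\vA=\vG(t,\vX)-\vG(t,x)+\sum_{i=1}^3(\partial_{x_i}\vU)(t,\vX)\Big[\partial_tX_i+X_i'w_i-(1-X_i')V_i\Big].
\]
Consequently,
\[
|\vA|\lesssim|\vw|+M\omega+\omega\sum_{i=1}^3\big(|J_i|+|K_i|+1-X_i'\big).
\]
Now \eqref{T13}, \eqref{T14} and Lemma \ref{TL}(c) yield
\[
\intR{\vr|\vA|^2}\lesssim\cE_V+M+\intR{b|\vu|^2}+\|s\|_1^2 .
\]
The fictitious mass is controlled by \eqref{U4}, so
\[
\intR{b|\vu|^2}\lesssim\intR{b|\vw|^2}+M\lesssim\cE_V+\|\Grad\vw\|_2^2+M .
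\]
Finally, \eqref{T8} gives $\|s\|_1\lesssim M^{1/2}\|\Grad\vw\|_2+M$. Since $M\lesssim1$, we obtain \eqref{T12}.
\end{proof}

\section{Stability estimate}\label{S}

We prove Theorem \ref{T1} in two steps. Set $D_0=\cE(0)+\int_0^T\|\bF\|_2^2\dt$.

\subsection{General data}

We apply Proposition \ref{UP} to the field \eqref{T10}. By \eqref{U3}, \eqref{T9} and \eqref{T12},
\[
\cI\leq\frac\mu4\|\Grad\vw\|_2^2+C(\cE_V+m+\ep).
\]
By \eqref{T9} and \eqref{T11}, we also have $\|\vW\|^2_{W^{1,2}}\lesssim\cE_V+m+\ep$ and $\cE_V(0)\lesssim\cE(0)+m+\ep$. Gronwall's lemma then bounds $\cE_V$ and $\int_0^T\|\Grad\vw\|_2^2\dt$. Using \eqref{T11} once more to return from $\vV$ to $\vU$, we get
\begin{equation}\label{S1}
\operatorname*{ess\,sup}_{(0,T)}\cE+\int_0^T\|\Grad(\vu-\vU)\|_2^2\dt\lesssim D_0+m+\ep .
\end{equation}
If $D_0\geq m+\ep$, this is already \eqref{P9}.

\subsection{The optimal rate}\label{S2}

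Suppose now that $D_0<m+\ep$. Let $B=B(t)$ be the ball of radius $3\ep$ centred at $\vh(t)$. By \eqref{S1} and \eqref{U1},
\begin{equation}\label{S3}
\int_B\vr\dx\lesssim m+\ep^3+\cE_p\lesssim m+\ep ,
\end{equation}
also at $t=0$. With this bound in hand, a local modification of $\vU$, of the kind used in \cite{FRZ}, is enough.

Fix a smooth function $\chi$ with $\chi(y)=1$ for $|y|\leq2$ and $\chi(y)=0$ for $|y|\geq3$. Put $\chi_\ep=\chi((x-\vh(t))/\ep)$ and
\begin{equation}\label{S4}
\vW_1=\chi_\ep\big(\vU(t,\vh(t))-\vU(t,x)\big),\qquad\vV=\vU+\vW_1 .
\end{equation}
This field is admissible, and $|\vW_1|\lesssim\ep\one_B$, $|\Grad\vW_1|\lesssim\one_B$. Hence
\begin{equation}\label{S5}
\|\vW_1\|^2_{W^{1,2}}+\intR{\vr|\vW_1|^2}\lesssim m+\ep^3 .
\end{equation}

The vector $\vy=\vh'-\vU(t,\vh)$ is the average of $\vw$ over $S(t)$. So $m|\vy|^2\leq2\cE_V$, and \eqref{U4} gives $\ep|\vy|^2\lesssim\|\Grad\vw\|_2^2$. We have
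\[
\vA=(\vw+\vW_1)\cdot\Grad\vU+(\partial_t+\vu\cdot\Grad)\vW_1,
\]
where
\begin{align*}
(\partial_t+\vu\cdot\Grad)\vW_1={}&\big[(\vu-\vh')\cdot\Grad\chi_\ep\big]\big(\vU(t,\vh)-\vU\big)\\
&+\chi_\ep\Big[(\partial_t\vU)(t,\vh)-\partial_t\vU+\vh'\cdot(\Grad\vU)(t,\vh)-\vu\cdot\Grad\vU\Big].
\end{align*}
On $B$ we have $\vu=\vU(t,\vh)+\vw+O(\ep)$. Therefore $|\vA|\lesssim|\vw|+(|\vy|+\ep)\one_B$, and \eqref{S3} yields
\[
\intR{\vr|\vA|^2}\lesssim\cE_V+(m+\ep)(|\vy|^2+\ep^2)\lesssim\cE_V+\|\Grad\vw\|_2^2+m+\ep^3 .
\]
Proposition \ref{UP}, \eqref{U3}, \eqref{S5} and Gronwall's lemma now give \eqref{P9}. This proves Theorem \ref{T1}.\qed

\begin{Remark}
The argument for \eqref{S1} also applies to any number of bodies of any shape, with collisions allowed, provided their masses $m_k$ and diameters $d_k$ satisfy $m_k\geq\kappa d_k$ and $\sum_km_k\leq1$. Replace the fictitious mass in \eqref{T7} by $21\kappa^{-1}\vr_S$, and use Lemma \ref{TL} with $\ep=\min_kd_k$. The kinetic energy then takes the place of \eqref{U4}. One obtains \eqref{S1} with $\sum_km_k$ in place of $m+\ep$, and with a constant independent of the number of bodies.
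\end{Remark}

\section{Convergence}\label{C}

We prove Theorem \ref{T2}.

\subsection{Initial data}

Fix a test pair for $\delta=0$. It is also a test pair for $\delta=\delta_\ep$, with a residual that differs by $O(\delta_\ep)$ in $L^2$. The difference between $\cE_\ep(0)$ and the initial energy in \eqref{P7} equals
\[
\intR{\Big[\frac12\vr_{0,\ep}|\vU|^2-\vq_{0,\ep}\cdot\vU-\big(P'(r)-P'(\vr_\infty)\big)\vr_{f,0,\ep}+p(r)-p(\vr_\infty)\Big]}
\]
evaluated at $t=0$. This expression is affine in the data.

The functions $\vr_{f,0,\ep}-\vr_\infty$ and $\vq_{0,\ep}$ are bounded in $L^1+L^2$. Their coefficients are continuous, vanish at infinity and belong to $L^2$. Since $m_\ep,\delta_\ep\to0$ and the energies converge, $\cE_\ep(0)$ tends to the relative energy of $(\vr_0,\vq_0)$ with respect to $(r,\vU)(0,\cdot)$.

For a smooth solution with data $(\vr_0,\vq_0)$, this limit is zero. Part (ii) therefore follows from \eqref{P9}.

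\subsection{The weak limit}

By \eqref{P7}, $\vu_\ep$ is bounded in $L^2(0,T;D^{1,2})$, and $\vr_{f,\ep}$ and $\vr_{f,\ep}\vu_\ep$ are locally equi-integrable. Let $\vu$, $\vr$ and $\vq$ be their weak limits along a subsequence. Then $\partial_t\vr+\Div\vq=0$, with initial value $\vr_0$.

To see that $\vq=\vr\vu$, let $\Theta_k$ be truncations as in Section \ref{T}, with $\lambda=k$. By \eqref{P5}, a subsequence of $\Theta_k(\vr_{f,\ep})$ converges in $C([0,T];W^{-1,2}_{\rm loc})$ to some $\overline{\Theta_k}$. Hence
\[
\Theta_k(\vr_{f,\ep})\vu_\ep\to\overline{\Theta_k}\,\vu\quad\mbox{in the sense of distributions}.
\]
By \eqref{P7}, both $\vr_{f,\ep}-\Theta_k(\vr_{f,\ep})$ and its product with $\vu_\ep$ tend to zero in $L^1_{\rm loc}$ as $k\to\infty$, uniformly in $\ep$. So $\overline{\Theta_k}\to\vr$ and $\overline{\Theta_k}\vu\to\vq$ in $L^1_{\rm loc}$, which gives $\vq=\vr\vu$.

Finally, in \eqref{P7} and \eqref{P9} we drop the nonnegative contributions of the kinetic energy of the body and of $\delta_\ep\vr^\Gamma$. What remains on the left is convex and lower semicontinuous in $(\vr_{f,\ep},\vr_{f,\ep}\vu_\ep,\Grad\vu_\ep)$, and the right-hand sides converge. Both inequalities thus pass to the limit, and (i) is proved.\qed

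\section{Bodies of arbitrary mass}\label{H}

We prove Theorem \ref{T3}. With $B$, $\chi_\ep$ and $\vW_1$ as in Section \ref{S2}, set
\[
\bm\xi(t)=\vV_0-\vU(t,\vh(t)),\qquad\vW_2={\bf curl}_x\Big(\frac12\chi_\ep\,\bm\xi\times(x-\vh)\Big),\qquad\vV=\vU+\vW_1+\vW_2 .
\]
Then $\Div\vW_2=0$, and $\vV=\vV_0$ for $|x-\vh|\leq2\ep$. So $\vV$ is admissible, also for a fixed obstacle when $\vV_0=0$. Furthermore,
\begin{equation}\label{H1}
|\vW|+|\Div\vW|\lesssim\one_B,\qquad\|\vW\|^2_{W^{1,2}}\lesssim\ep,\qquad\intR{\vr_f|\vW|^2}\lesssim\ep^3+\cE_p .
\end{equation}
In particular, $\cE_V+\ep$ and $\mathcal F+\ep$ are comparable, uniformly in $m$.

On the body, $\vA=-\vG$. The two contributions of $\vr_S$ to $\cI$ therefore cancel, and
\[
\cI=-\intR{\vr_f\vw\cdot\vA}.
\]
The vector $\vy=\vh'-\vV_0$ is the average of $\vw$ over $S(t)$, so $|\vy|\lesssim\ep^{-1/2}\|\Grad\vw\|_2$ by \eqref{U4}. Since $|\bm\xi'|\lesssim1+|\vy|$, differentiating $\vW_1$ and $\vW_2$ gives
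\[
|\vA|\lesssim|\vw|+\ep^{-1}\big(1+|\vw|+|\vy|\big)\one_B .
\]
Introduce $N(t)=\ep^{-1}\|\vr_f\|_{L^{3/2}(B)}$. By H\"older's and Sobolev's inequalities,
\[
\int_B\vr_f|\vw|^2\dx\lesssim\ep N\|\Grad\vw\|_2^2,\qquad\int_B\vr_f|\vw|\dx\lesssim\ep^{3/2}N\|\Grad\vw\|_2 .
\]
Thus
\begin{equation}\label{H2}
\cI\leq C\cE_V+C_1N\big(\ep+\|\Grad\vw\|_2^2\big).
\end{equation}
On the other hand, \eqref{U1} and H\"older's inequality give
\begin{equation}\label{H3}
N\lesssim\ep+\big(\ep^{\gamma-3}\cE_p\big)^{1/\gamma}.
\end{equation}

Let $\nu=\mu/(4C_1)$. The hypothesis $D\leq\theta\ep^{3-\gamma}$ implies $\ep^{\gamma-2}\leq\theta$, so $\ep$ is small when $\theta$ is. By \eqref{H3}, there is $\theta_1>0$ such that, for small $\theta$,
\begin{equation}\label{H4}
\cE_V(t)\leq\theta_1\ep^{3-\gamma}\quad\Longrightarrow\quad N(t)\leq\nu .
\end{equation}
Proposition \ref{UP}, \eqref{H1} and \eqref{H2} give, for a.a.\ $\tau$,
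\[
\cE_V(\tau)+\frac\mu4\int_0^\tau\|\Grad\vw\|_2^2\dt\leq Z(\tau),
\]
where
\[
Z(\tau)=\cE_V(0)+C\int_0^\tau\big(\cE_V+\ep+\|\bF\|_2^2\big)\dt+C_1\int_0^\tau\one_{\{N>\nu\}}N\big(\ep+\|\Grad\vw\|_2^2\big)\dt .
\]
For a fixed solution, $N$ is bounded, so $Z$ is continuous. If $\theta$ is small, then $Z(0)<\theta_1\ep^{3-\gamma}$.

As long as $Z\leq\theta_1\ep^{3-\gamma}$, the last integral vanishes by \eqref{H4}. Gronwall's lemma then gives $Z\leq C_2D\leq C_2\theta\ep^{3-\gamma}$, with $C_2$ independent of $\theta$. Choosing $\theta<\theta_1/C_2$, we conclude by continuity that $Z\leq C_2D$ on all of $[0,T]$. In view of \eqref{H1}, this is \eqref{P10}.\qed

\end{document}
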